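\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\um}{\underline{m}}

\title[The BG type inequality for nef tangent bundles]
{A short proof of the Bogomolov-Gieseker type inequality for threefolds with nef tangent bundles}
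\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Koseki's theorem that the
Bogomolov-Gieseker type inequality of Bayer, Macr\`i and Toda
holds on threefolds with nef tangent bundles.
The main step writes $\ch_3$ as a non-negative combination of
Euler characteristics whose signs are forced by tilt stability.
The proof works for every polarization and every $B$-field,
which for $\bP(\mathcal{T}_{\bP^2})$ answers a question of Koseki.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

\subsection{Motivation and results}
Bayer, Macr\`i and Toda \cite{bmt14} proposed a construction of
Bridgeland stability conditions on a threefold.
It rests on a conjectural bound for the third Chern character of
tilt-stable objects, the Bogomolov-Gieseker (BG) type inequality.
The bound fails for the blow-up of $\bP^3$ at a point \cite{sch17},
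but Koseki \cite{kos20} established it when the tangent bundle is nef.
We give a simpler proof of his theorem, in the following form.

\begin{thm}
\label{main thm}
Let $X$ be a smooth projective threefold whose tangent bundle is nef.
For every ample divisor $H$, every real $\alpha>0$ and every
$B \in \NS(X)_{\bR}$, the BG type inequality
(Conjecture \ref{bg}) holds for $(X, \alpha H, B)$.
\end{thm}

As usual, this has the following consequence.

\begin{thm}
\label{existence}
For such $X$, and all rational classes $\omega, B$ with $\omega$ ample,
the pair $(Z_{\omega, B}, \mathcal{A}_{\omega, B})$ of \cite{bmt14}
is a Bridgeland stability condition on $D^b(X)$.
\end{thm}

Both statements are deduced from Theorems \ref{first thm} and
\ref{second thm}, which also give the $\bar\beta$-stable form of the
inequality. Thus we recover
\cite[Theorem 2.17, Corollary 2.18, Theorem 2.19]{kos20}.
For the flag threefold $\bP(\mathcal{T}_{\bP^2})$, the result of
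\cite{kos20} requires $B$ to be proportional to $H$ and $\alpha$ to be
bounded from below. The case of arbitrary parameters is the first open
problem listed there.

\subsection{Relation to existing works}
By Campana and Peternell \cite{cp91}, a finite \'etale cover of $X$
belongs to one of nine families. The existing proof treats them as follows.
\begin{itemize}
\item $\bP^3$, the quadric and $\bP(\mathcal{T}_{\bP^2})$:
by comparison with a heart generated by an exceptional collection
\cite{bmt14, mac14, sch14, kos20}; see also \cite{li19, bmsz17}.
\item Abelian threefolds: by Fourier-Mukai transforms \cite{mp}
or multiplication maps \cite{bms16}.
\item Products of projective spaces and Abelian varieties:
by toric Frobenius morphisms and multiplication maps, with Dirichlet
approximation for irrational parameters \cite{bmsz17, kos18}.
\item The other fibrations over Abelian varieties \cite{kos20}:
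by degeneration to split bundles, using relative moduli spaces
\cite{blmnps}. One then constructs Frobenius-like covers, shows that
push-forwards of line bundles along them split, and runs the argument
for products.
\end{itemize}

We use none of these cases, and we need no degenerations, Frobenius
morphisms, Dirichlet approximation or quivers.
Besides \cite{cp91}, the proof of Theorem \ref{main thm} relies on three
general facts about tilt stability, all of which \cite{kos20} also uses:
Theorem \ref{reduction}, Proposition \ref{etale} and
Proposition \ref{line bundles}.

Several ideas come from earlier work.
Bounding $\ch_3$ through Euler characteristics in the limit $\alpha \to 0$
goes back to \cite{bms16, li19}, and our treatment of the quadric follows
the method of \cite{li19}.
For ample classes, Lemma \ref{vanishing} (1) is essentially
\cite[Lemma 4.2]{kos18}.
Lemma \ref{abelian} streamlines the restriction argument of
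\cite[Section 7]{bms16}, and is close to the continuity of the
cohomological rank functions of Jiang and Pareschi \cite{jp20}.
The weights in Lemma \ref{spline} are values of the classical cardinal
B-splines \cite{sch73}; they are also the limiting proportions of the
summands in Thomsen's Frobenius splitting \cite{tho00} on $\bP^r$.
Likewise, the six bundles in Lemma \ref{flag identity} are, up to a twist,
the summands of the Frobenius push-forward of the structure sheaf of the
flag threefold in positive characteristic (see \cite{hkr06, sam14}).
Our observation is that positive identities in cohomology suffice,
and that these can be checked directly.

Stability conditions are now known to exist on every smooth projective
variety \cite{li26}. On arbitrary threefolds, bounds on $\ch_3$ for large
$\alpha$ appear in \cite{cf26, rek26}, and
\cite[Theorem 1.1]{llpz26} gives the BG type inequality for all parameters
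up to an error term with a positive constant.
Theorem \ref{main thm} has no error term, and is not contained in these
statements.

\subsection{Outline of the proof}
It suffices to prove $\ch_3^B(E) \leq 0$ when $E$ is tilt-semistable for
$\alpha \to 0$ and $H.\ch_2^B(E)=0$.
Comparing slopes gives $\chi(L, E) \leq 0$ for each line bundle $L$ such
that $L-B$ and $B-L-K_X$ are ample.
On a product of projective spaces, $e^{-B}$ is a non-negative combination
of the classes $e^{-L}\td(X)$ for such $L$, so the Riemann-Roch theorem
finishes the proof.

This identity involves only the cohomology ring.
It therefore holds along the fibers of the projective bundles over Abelian
varieties that occur in the classification, whether they split or not.
The component of $B$ along the base is handled by multiplication maps.
For the quadric a single line bundle is enough.
For the flag threefold we use an identity with four line bundles and two
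bundles of rank two.

\subsection{Open problems}
Our argument still passes through the classification, and we do not know
a proof that avoids it. In particular, we do not settle the expectation in
\cite{kos20} that the inequality holds whenever the pseudo-effective and
nef cones coincide.

\subsection{Plan of the paper}
Section \ref{prelim} collects the quoted results and proves the vanishing
lemma. Section \ref{fibrations} deals with seven of the nine families at
once, and Section \ref{remaining} with the other two.

\begin{NaC}
The ground field is $\mathbb{C}$, and $X$ is a smooth projective threefold.
\begin{itemize}
\item $H$ is an ample divisor, $\omega=\alpha H$ with
$\alpha \in \bR_{>0}$, and $B \in \NS(X)_{\bR}$.
This includes the setting of \cite{kos20}, where $\alpha^2$ and $B$ are
rational.
\item $\ch^B:=e^{-B}.\ch$ and $v_i^B:=\omega^{3-i}.\ch_i^B$.
Characteristic classes are taken in real cohomology, and a line bundle
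also stands for its first Chern class.
\item $\um$ is multiplication by $m$ on an Abelian variety.
\end{itemize}
\end{NaC}


\section{Preliminaries}
\label{prelim}

\subsection{Bogomolov-Gieseker type inequality conjecture}
We follow \cite{bmt14, bms16}.
Give a sheaf the slope $\mu=v_1^B/v_0^B$, where division by zero yields
$+\infty$. Let $\Coh^{H, B}(X) \subset D^b(X)$ be the extension closure of
the $\mu$-semistable sheaves with $\mu>0$ and the shifts $F[1]$ of those
with $\mu \leq 0$. This is the heart of a bounded t-structure. It does not
depend on $\alpha$, and $v_1^B \geq 0$ on it. Put
\[
\nu_{\omega, B}:=\frac{v_2^B-\frac{1}{6}v_0^B}{v_1^B}.
\]
An object $E$ of this heart is {\it $\nu_{\omega, B}$-stable}
(resp. {\it semistable}) if
$\nu_{\omega, B}(F)<\nu_{\omega, B}(E/F)$ (resp. $\leq$)
for all subobjects $0 \neq F \subsetneq E$.
There are no non-zero maps from a semistable object to a semistable object
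of smaller slope. Set
\[
\overline{\Delta}_{\omega, B}:=(v_1^B)^2-2v_0^Bv_2^B, \qquad
\overline{\nabla}_{\omega, B}:=2(v_2^B)^2-3v_1^Bv_3^B.
\]

\begin{conj}[\cite{bmt14, bms16, pt19}]
\label{bg}
Every $\nu_{\omega, B}$-stable object $E$ satisfies
\[
\overline{\Delta}_{\omega, B}(E)+6\overline{\nabla}_{\omega, B}(E) \geq 0.
\]
\end{conj}

Tilting $\Coh^{H, B}(X)$ in the same way at $\nu_{\omega, B}=0$ produces a
heart $\mathcal{A}_{\omega, B}$. Let
$Z_{\omega, B}:=-\int_X e^{-i\omega}.\ch^B$.

\begin{prop}[{\cite[Corollary 5.2.4]{bmt14}}]
\label{bg to stab}
If $\omega$ and $B$ are rational and Conjecture \ref{bg} holds for them,
then $(Z_{\omega, B}, \mathcal{A}_{\omega, B})$ is a stability condition.
\end{prop}

\subsection{Reduction theorems}
When it is defined, the number
\[
\bar\beta(E):=
\frac{2v_2^B(E)}{v_1^B(E)+\sqrt{\overline{\Delta}_{\omega, B}(E)}}
\]
is a root of $\beta \mapsto \omega.\ch_2^{B+\beta\omega}(E)$.
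One calls $E$ {\it $\bar\beta$-stable} if it lies in
$\Coh^{H, B+\beta\omega}(X)$ and is
$\nu_{t\omega, B+\beta\omega}$-stable for all $(t, \beta)$ near
$(0, \bar\beta(E))$ with $t>0$.

\begin{thm}[{\cite[Theorem 3.20]{pt19}, extending \cite[Theorem 5.4]{bms16}}]
\label{reduction}
Suppose that, for every $(\omega, B)$, all $\bar\beta$-stable objects $E$
on $X$ satisfy $\ch_3^{B+\bar\beta(E)\omega}(E) \leq 0$.
Then Conjecture \ref{bg} holds on $X$ for every $(\omega, B)$.
\end{thm}

The reference works with rational parameters. The conclusion extends to
real ones by continuity, since stability is open in $(\alpha, B)$
\cite[Remark 2.5 and Appendix B]{bms16}.
We will use only the following features of $\bar\beta$-stable objects.

\begin{defin}
An object $E \in \Coh^{H, B}(X)$ is a {\it limit object for $(H, B)$} if it
is $\nu_{\alpha H, B}$-semistable for all sufficiently small $\alpha>0$, and
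\[
H^2.\ch_1^B(E)>0, \qquad H.\ch_2^B(E)=0.
\]
\end{defin}

A $\bar\beta$-stable object $E$ is a limit object for
$(H, B+\bar\beta(E)\omega)$. Indeed, the affine function
$\beta \mapsto \omega^2.\ch_1^{B+\beta\omega}(E)$ is non-negative near
$\bar\beta(E)$. It is not identically zero because $\bar\beta(E)$ is
defined, so it is positive at $\bar\beta(E)$.

\begin{prop}[{\cite[Proposition 6.1]{bms16}}]
\label{etale}
Let $f \colon Y \to X$ be a finite \'etale cover.
Then $E$ is a $\nu_{\omega, B}$-semistable object of $\Coh^{H, B}(X)$ if and
only if $f^*E$ is a $\nu_{f^*\omega, f^*B}$-semistable object of
$\Coh^{f^*H, f^*B}(Y)$.
\end{prop}

This is stated there for Galois covers; in general, apply it twice to a
Galois closure. In particular, limit objects pull back to limit objects.

\subsection{Threefolds with nef tangent bundles}
From now on $X$ has nef tangent bundle, and hence so do its finite \'etale
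covers. Every effective divisor on $X$ is nef
\cite[Proposition 2.12]{cp91}, so the next result applies.

\begin{prop}[{\cite[Corollary 3.11]{bms16}}]
\label{line bundles}
Suppose that $H.D^2 \geq 0$ for all effective divisors $D$.
If $L$ is a line bundle, then whichever of $L$ and $L[1]$ lies in
$\Coh^{H, B}(X)$ is $\nu_{\alpha H, B}$-stable for all $\alpha>0$.
\end{prop}

Consider the following cones in $\NS(X)_{\bR}$, which contain all ample
classes:
\[
\mcP:=\{D : H^2.D>0,\ H.D^2>0\}, \qquad
\overline{\mcP}:=\{D : H^2.D \geq 0,\ H.D^2 \geq 0\}.
\]
Part (2) of the next lemma is needed only for the flag threefold.

\begin{lem}
\label{vanishing}
Let $E$ be a limit object for $(H, B)$ and $L$ a line bundle.
\begin{enumerate}
\item If $L-B \in \mcP$, then $\Hom(L, E)=0$. \\
If $B-L \in \mcP$, then $\Hom(E, L[1])=0$.
\item If $L-B \notin \overline{\mcP}$, then $\Hom(E, L)=0$. \\
If $B-L \notin \overline{\mcP}$, then $\Hom(L[1], E)=0$.
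\end{enumerate}
\end{lem}

\begin{proof}
Put $D:=L-B$. As $\alpha \to 0$, the rescaled slope
$\alpha\nu_{\alpha H, B}$ tends to $0$ on $E$, and to
$H.D^2/(2H^2.D)$ on $L$ and $L[1]$.

If $H^2.D>0$, then $L$ is a stable object of the heart. Hence
$\Hom(L[1], E)=0$. Comparing slopes for small $\alpha$ gives
$\Hom(L, E)=0$ when $H.D^2>0$, and $\Hom(E, L)=0$ when $H.D^2<0$.

If $H^2.D \leq 0$, then $L[1]$ is a stable object of the heart. Hence
$\Hom(E, L)=0$. Comparing slopes gives $\Hom(E, L[1])=0$ when
$-D \in \mcP$, and $\Hom(L[1], E)=0$ when $H.D^2<0$.
These cases cover the four assertions.
\end{proof}

A limit object $E$ has cohomology sheaves only in degrees $-1$ and $0$.
So for a vector bundle $V$, the group $\Ext^i(V, E)$ vanishes unless
$-1 \leq i \leq 3$. Moreover $\Ext^2(V, E)$ is Serre dual to
$\Hom(E, V(K_X)[1])$. Therefore
\begin{equation}
\label{euler}
\Hom(V, E)=\Hom(E, V(K_X)[1])=0
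\quad \Longrightarrow \quad \chi(V, E) \leq 0.
\end{equation}

We state the classification with seven of its families grouped together.

\begin{thm}[{\cite[Theorem 10.1]{cp91}}]
\label{cp}
Some finite \'etale cover of $X$ is isomorphic to one of the following.
\begin{enumerate}
\item $\bP_A(\mcE_1) \times_A \cdots \times_A \bP_A(\mcE_s)$, where $A$ is
an Abelian variety or a point, $s \geq 0$, and each $\mcE_i$ is an iterated
extension of line bundles in $\Pic^0(A)$, of rank at least two.
\item A smooth quadric in $\bP^4$.
\item $\bP(\mathcal{T}_{\bP^2})$.
\end{enumerate}
\end{thm}

Case (1) includes $\bP^3$, $\bP^1 \times \bP^2$, $(\bP^1)^3$ and, for $s=0$,
Abelian threefolds. The next two sections prove the following results.

\begin{thm}
\label{first thm}
If $X$ is as in Theorem \ref{cp} (1), then for all $(H, B)$, every limit
object $E$ for $(H, B)$ satisfies $\ch_3^B(E) \leq 0$.
\end{thm}

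\begin{thm}
\label{second thm}
The same holds if $X$ is as in Theorem \ref{cp} (2) or (3).
\end{thm}

\begin{proof}[Proof of Theorems \ref{main thm} and \ref{existence}]
Pull-back to the cover in Theorem \ref{cp} preserves limit objects and
multiplies $\ch_3^B$ by the degree. So Theorems \ref{first thm} and
\ref{second thm} give $\ch_3^B(E) \leq 0$ for all limit objects on $X$
itself. Now apply Theorem \ref{reduction} and then
Proposition \ref{bg to stab}.
\end{proof}


\section{Proof of Theorem \ref{first thm}}
\label{fibrations}

\subsection{Two lemmas}
The first lemma takes care of the fibers, and the second of the base.
Neither involves stability.

\begin{lem}
\label{spline}
Let $r \geq 1$ be an integer and $x \in \bR$. There are real numbers
$w_k \geq 0$, indexed by the integers $k$ with $x<k<x+r+1$, such that
\[
e^{-xt} \equiv \sum_k w_k\, e^{-kt}\left(\frac{t}{1-e^{-t}}\right)^{r+1}
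\pmod{t^{r+1}}.
\]
\end{lem}

\begin{proof}
The Laurent series $\varphi_{n, u}:=e^{-ut}/(1-e^{-t})^n$ satisfy
\[
-\frac{d}{dt}\varphi_{n, u}
=u\,\varphi_{n+1, u}+(n-u)\,\varphi_{n+1, u+1}.
\]
For $0 \leq u \leq n$, the right hand side is a non-negative combination of
series $\varphi_{n+1, u'}$ with $0<u'<n+1$ and $u'-u \in \bZ$.
Take $u=\lceil x \rceil-x$ and apply $\frac{1}{r!}(-\frac{d}{dt})^r$ to
$\varphi_{1, u} \in t^{-1}+\bR[[t]]$. We obtain
\[
\sum_{x<k<x+r+1} w_k\,\varphi_{r+1, k-x} \in t^{-r-1}+\bR[[t]]
\]
with $w_k \geq 0$. Now multiply by $t^{r+1}e^{-xt}$.
\end{proof}

\begin{lem}
\label{abelian}
Let $A$ be an Abelian variety of dimension $g \geq 1$, let $G \in D^b(A)$
and $b \in \NS(A)_{\bR}$. Suppose that for all $m \geq 1$ and all line
bundles $N$, the group $H^i(A, \um^*G \otimes N^{-1})$ vanishes in each of
the following cases:
\begin{enumerate}
\item $i=0$ and $N-m^2b$ is ample;
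\item $i=2$ and $m^2b-N$ is ample;
\item $i$ is even and $i \neq 0, 2$.
\end{enumerate}
Then $\int_A e^{-b}\ch(G) \leq 0$.
\end{lem}

\begin{proof}
Represent $G$ by a bounded above complex whose terms $G^j$ are finite sums
of line bundles. Choose a set of very ample line bundles
$M_1, \dots, M_l$ which is stable under $(-1)_A^*$, spans $\NS(A)_{\bR}$,
and generates a subgroup of $\Pic(A)$ containing the summands of
$G^0, \dots, G^{1-g}$. For $n \in \bZ^l$, write
$M^n:=\bigotimes_k M_k^{n_k}$ and $|n|:=\sum_k |n_k|$.

For a fixed smooth closed subscheme $Y \subset A$ of pure dimension $d$,
we have
\begin{equation}
\label{growth}
\sum_j h^j(Y, M^n|_Y)=O\big((1+|n|)^d\big).
\end{equation}
This is clear for $d=0$. For $d>0$, fix smooth divisors $Y_k \subset Y$
cut out by sections of the $M_k$. Passing between $n_k-1$ and $n_k$ changes
the left hand side by at most $\sum_j h^j(Y_k, M^n|_{Y_k})$, so
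(\ref{growth}) follows by induction on $d$.

Write $b=\sum_k b_kM_k$, fix a smooth divisor
$\Theta \in |2\sum_k M_k|$, and put
\[
N_m:=\bigotimes_k M_k^{\lceil m^2b_k \rceil-1}, \qquad
G_m:=\um^*G \otimes N_m^{-1}.
\]
The class $m^2b-N_m$ is a combination of the $M_k$ with coefficients in
$(0, 1]$. Hence $m^2b-N_m$ and $N_m+\Theta-m^2b$ are both ample, and so
$H^2(G_m)=0=H^0(G_m(-\Theta))$. It follows that
\[
\chi(G_m) \leq h^0(G_m) \leq h^0(G_m|_{\Theta})
\leq \sum_{j=0}^{g-1}
h^j\big(\Theta, (\um^*G^{-j} \otimes N_m^{-1})|_{\Theta}\big),
\]
where the restriction of $G_m$ is derived. By the theorem of the cube,
\[
\um^*M_k \cong M_k^{m(m+1)/2} \otimes (-1)_A^*M_k^{m(m-1)/2}.
\]
So the bundles in the last sum are direct sums of a fixed number of line
bundles $M^n$ with $|n|=O(m^2)$. By (\ref{growth}), there is a constant $C$
with $\chi(G_m) \leq Cm^{2g-2}$ for all $m$.
Since $\um$ has degree $m^{2g}$ and acts on $\NS(A)$ by $m^2$,
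the Riemann-Roch theorem gives
\[
\int_A e^{-N_m/m^2}\ch(G)=m^{-2g}\chi(G_m) \leq Cm^{-2}.
\]
Finally, $N_m/m^2 \to b$ as $m \to \infty$.
\end{proof}

\subsection{Conclusion}
Let $\pi \colon X \to A$ be as in Theorem \ref{cp} (1).
Let $r_i+1$ be the rank of $\mcE_i$, and $h_i$ the corresponding
tautological class on $X$. The $\mcE_i$ have vanishing Chern classes, so the
projective bundle formula and the relative Euler sequences give
\begin{equation}
\label{classes}
h_i^{r_i+1}=0, \qquad K_X=-\sum_i (r_i+1)h_i, \qquad
\td(X)=\prod_i \left(\frac{h_i}{1-e^{-h_i}}\right)^{r_i+1}.
\end{equation}
Each $h_i$ is nef, as extensions of nef bundles are nef.
Thus a combination $\eta$ of the $h_i$ with all coefficients positive is nef
and $\pi$-ample. For any ample real class $a$ on $A$, the class
$\eta+\pi^*a$ is then ample, being the sum of the ample class
$\epsilon\eta+\pi^*a$ (for small $\epsilon>0$) and the nef class
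$(1-\epsilon)\eta$.

\begin{proof}[Proof of Theorem \ref{first thm}]
Write $B=\pi^*b+\xi$ with $b \in \NS(A)_{\bR}$ and $\xi=\sum_i x_ih_i$.
Apply Lemma \ref{spline} to each $(r_i, x_i)$, put $t=h_i$, and multiply the
results. By (\ref{classes}), $e^{-\xi}$ is a non-negative combination of
the classes $e^{-L}\td(X)$, where
\[
L=\mcO_X\Big(\sum_i k_ih_i\Big), \qquad x_i<k_i<x_i+r_i+1.
\]
So it is enough to prove, for each such $L$, that
\begin{equation}
\label{goal}
\int_X e^{-\pi^*b}\,e^{-L}\ch(E)\td(X) \leq 0.
\end{equation}
Both $L-\xi$ and $\xi-L-K_X$ are combinations of the $h_i$ with all
coefficients positive. If $A$ is a point, they are ample, and (\ref{goal})
follows from Lemma \ref{vanishing} (1) and (\ref{euler}).

Otherwise, put $G:=\mathbf{R}\pi_*(E \otimes L^{-1})$. By the
Grothendieck-Riemann-Roch theorem, the left hand side of (\ref{goal}) equals
$\int_A e^{-b}\ch(G)$. We check the hypotheses of Lemma \ref{abelian}.
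Let $f \colon X' \to X$ be the base change of $\um \colon A \to A$, with
projection $\pi' \colon X' \to A$. Then $X'$ is of the same type as $X$,
with tautological classes $f^*h_i$. As $f$ is \'etale, $f^*E$ is a limit
object for $(f^*H, f^*B)$. For $L':=f^*L \otimes \pi'^*N$, flat base change
gives
\[
H^i(A, \um^*G \otimes N^{-1})=\Ext^i(L', f^*E).
\]
This vanishes unless $-1 \leq i \leq 3$, which gives hypothesis (3).
Furthermore,
\begin{align*}
L'-f^*B&=f^*(L-\xi)+\pi'^*(N-m^2b), \\
f^*B-L'-K_{X'}&=f^*(\xi-L-K_X)+\pi'^*(m^2b-N).
\end{align*}
The first class is ample if $N-m^2b$ is, and the second is ample if
$m^2b-N$ is. So Lemma \ref{vanishing} (1) and Serre duality give
hypotheses (1) and (2).
\end{proof}


\section{Proof of Theorem \ref{second thm}}
\label{remaining}
In both cases we compute the Todd class from the formula
\[
\td(X)=e^{-K_X/2}\left(1-\tfrac{1}{12}\ch_2(\mathcal{T}_X)\right),
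\]
which holds on any smooth threefold.

\subsection{The quadric}
\begin{proof}[Proof of Theorem \ref{second thm} in case (2)]
Let $h$ be the hyperplane class and $B=xh$. Then $K_X=-3h$ and
$\ch_2(\mathcal{T}_X)=h^2/2$. Choose $k \in \bZ$ so that
$u:=x-k+\frac32$ lies in $[\frac12, \frac32)$ if $\ch_0(E) \geq 0$, and in
$(-\frac32, -\frac12]$ otherwise. Then $x<k<x+3$, so
Lemma \ref{vanishing} (1) and (\ref{euler}) apply to $\mcO(k)$.
Using $h.\ch_2^B(E)=0$, we get
\begin{align*}
0 \geq \chi(\mcO(k), E)
&=\int_X e^{uh}\Big(1-\frac{h^2}{24}\Big)\ch^B(E) \\
&=\ch_3^B(E)+\frac{12u^2-1}{24}\,h^2.\ch_1^B(E)
+\frac{u(4u^2-1)}{24}\,h^3\ch_0(E).
\end{align*}
The last two terms are non-negative by the choice of $u$.
\end{proof}

\subsection{The flag threefold}
View $X=\bP(\mathcal{T}_{\bP^2})$ as the variety of flags in
$\mathbb{C}^3$, a divisor of bidegree $(1, 1)$ in $\bP^2 \times \bP^2$.
Let $h_1, h_2$ be the two hyperplane classes,
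$\mcO(i, j):=\mcO(ih_1+jh_2)$, and $\rho:=h_1+h_2$. Then
\[
h_1^3=h_2^3=0, \qquad h_1h_2=h_1^2+h_2^2, \qquad h_1^2h_2=h_1h_2^2=1.
\]
We have $K_X=-2\rho$ and
$2\ch_2(\mathcal{T}_X)=3h_1^2+3h_2^2-\rho^2=0$, so $\td(X)=e^{\rho}$.
Hence for every vector bundle $W$,
\begin{equation}
\label{flag rr}
\chi(W(\rho), E)=\int_X \ch(W^{\vee})\ch(E).
\end{equation}
Write $H=a_1h_1+a_2h_2$ with $a_1, a_2>0$. The numbers
$H.h_1^2=a_2$, $H.h_1h_2=a_1+a_2$ and $H.h_2^2=a_1$ are positive, so $\mcP$
contains every non-zero class $uh_1+vh_2$ with $u, v \geq 0$.

The tautological flag in $\mcO^{\oplus 3}$ has successive quotients
$\mcO(-1, 0)$, $\mcO(1, -1)$ and $\mcO(0, 1)$. So
$Q_1:=\mcO^{\oplus 3}/\mcO(-1, 0)$ fits into exact sequences
\begin{gather}
0 \to \mcO(0, 1) \to \mcO(1, 1)^{\oplus 3} \to Q_1(\rho) \to 0,
\label{seq1} \\
0 \to \mcO(0, -2) \to Q_1(-\rho) \to \mcO(-1, 0) \to 0.
\label{seq2}
\end{gather}
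Define $Q_2$ by exchanging the two factors of $\bP^2 \times \bP^2$.

For the rest of the section, let $x, y, z \geq 0$ be real numbers with
$x+y+z=1$, and put $B_0:=xh_1+yh_2$.

\begin{lem}
\label{flag identity}
We have $2e^{B_0}=\sum_W w(W)\ch(W)$, where the bundles $W$ and their
non-negative weights $w(W)$ are as follows:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l@{\qquad}c|l}
W & w(W) & W & w(W) \\ \hline
\mcO & w_{00}=(1+z)(z+xy) & \mcO(1, 1) & w_{11}=xy(1-z) \\
\mcO(1, 0) & w_{10}=x(1+x+2yz) & Q_1 & w_1=xz(1-y) \\
\mcO(0, 1) & w_{01}=y(1+y+2xz) & Q_2 & w_2=yz(1-x)
\end{array}
\]
\end{lem}

\begin{proof}
Let $p$ be the class of a point. We have
\begin{gather*}
e^{h_i}=1+h_i+\tfrac12h_i^2, \qquad \ch(Q_i)=2+h_i-\tfrac12h_i^2, \\
e^{\rho}=1+h_1+h_2+\tfrac32(h_1^2+h_2^2)+p, \\
2e^{B_0}=2+2xh_1+2yh_2+(x^2+2xy)h_1^2+(y^2+2xy)h_2^2+xy(x+y)p.
\end{gather*}
The coefficients of $p$ agree because $1-z=x+y$. Those of $h_1^2$ and $h_1$
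agree because
\begin{align*}
\tfrac12(w_{10}+3w_{11}-w_1)&=\tfrac12x(1+x+3y-z)=x^2+2xy, \\
w_{10}+w_{11}+w_1&=x(1+x+y+z)=2x,
\end{align*}
and symmetrically for $h_2^2$ and $h_2$. Given the equations for $h_1$ and
$h_2$, the constant terms agree if and only if
$w_{00}=2z+w_{11}-w_1-w_2$. The right hand side is
$2z+xy(1-z)-z(1-z)+2xyz=(1+z)(z+xy)$.
\end{proof}

\begin{lem}
\label{flag position}
Each bundle $W$ in the table with $w(W) \neq 0$ has the following properties.
\begin{enumerate}
\item There is an exact sequence
$0 \to L_1 \to L_0^{\oplus n} \to W(\rho) \to 0$, where $L_0$ is a line
bundle with $L_0-B_0 \in \mcP$, and $L_1$ is either zero or a line bundle
with $B_0-L_1 \notin \overline{\mcP}$.
\item $W(-\rho)$ has a filtration whose quotients are line bundles $L$ with
$B_0-L \in \mcP$.
\end{enumerate}
\end{lem}

\begin{proof}
We write classes in the basis $h_1, h_2$.
For $W=\mcO(i, j)$, take $L_0=W(\rho)$ and $L_1=0$. The classes to be checked
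are $(i+1-x, j+1-y)$ and $(x+1-i, y+1-j)$, and both have non-negative
entries. The first is never zero. The second is zero only if $i=j=1$ and
$x=y=0$, in which case $w(W)=0$.

By symmetry it remains to treat $W=Q_1$. Here $w_1 \neq 0$ gives $0<x<1-y$.
Property (2) follows from (\ref{seq2}), the classes being $(x, y+2)$ and
$(x+1, y)$. For (1) we use (\ref{seq1}). We have
$L_0-B_0=(1-x, 1-y) \in \mcP$, and the class $D:=B_0-L_1=(x, y-1)$ satisfies
\[
H.h_1.D=a_2x-(a_1+a_2)(1-y)<0.
\]
If $H^2.D=a_1H.h_1.D+a_2H.h_2.D$ is non-negative, this forces $H.h_2.D>0$,
and then $H.D^2=x\,H.h_1.D-(1-y)\,H.h_2.D<0$.
Thus $D \notin \overline{\mcP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second thm} in case (3)]
Replacing $(E, B)$ by $(E \otimes M, B+M)$ for a line bundle $M$ preserves
limit objects and does not change $\ch^B(E)$.
Every point of $\bR^2$ is congruent modulo $\bZ^2$ to $\pm(x, y)$ with
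$x, y \geq 0$ and $x+y \leq 1$. So we may assume $B=\pm B_0$.
Let $W$ be a bundle in the table with $w(W) \neq 0$, and use the notation
of Lemma \ref{flag position}.

Suppose that $B=B_0$. By Lemma \ref{vanishing},
\[
\Hom(L_0, E)=\Hom(L_1[1], E)=\Hom(E, L[1])=0.
\]
Hence $\Hom(W(\rho), E)=\Hom(E, W(-\rho)[1])=0$, and
$\chi(W(\rho), E) \leq 0$ by (\ref{euler}).
Dualizing the identity of Lemma \ref{flag identity} and using
(\ref{flag rr}), we get
\[
2\ch_3^B(E)=\sum_W w(W)\,\chi(W(\rho), E) \leq 0.
\]

Suppose that $B=-B_0$. This time Lemma \ref{vanishing} gives
\[
\Hom(E, L_0^{\vee}[1])=\Hom(E, L_1^{\vee})=\Hom(L^{\vee}, E)=0.
\]
The duals of the sequence and the filtration in Lemma \ref{flag position}
then show that $\Hom(E, W^{\vee}(-\rho)[1])=\Hom(W^{\vee}(\rho), E)=0$.
By Lemma \ref{flag identity}, (\ref{flag rr}) and (\ref{euler}),
\[
2\ch_3^B(E)=\sum_W w(W)\,\chi(W^{\vee}(\rho), E) \leq 0. \qedhere
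\]
\end{proof}


\begin{thebibliography}{99}

\bibitem{blmnps}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari,
\emph{Stability conditions in families},
Publ. Math. Inst. Hautes \'Etudes Sci. 133 (2021), 157--325.

\bibitem{bms16}
A.~Bayer, E.~Macr\`i and P.~Stellari,
\emph{The space of stability conditions on abelian threefolds, and on some
Calabi-Yau threefolds},
Invent. Math. 206 (2016), 869--933; arXiv:1410.1585.

\bibitem{bmt14}
A.~Bayer, E.~Macr\`i and Y.~Toda,
\emph{Bridgeland stability conditions on threefolds I: Bogomolov-Gieseker
type inequalities},
J. Algebraic Geom. 23 (2014), 117--163.

\bibitem{bmsz17}
M.~Bernardara, E.~Macr\`i, B.~Schmidt and X.~Zhao,
\emph{Bridgeland stability conditions on Fano threefolds},
\'Epijournal G\'eom. Alg\'ebrique 1 (2017), Art.~2.

\bibitem{cp91}
F.~Campana and T.~Peternell,
\emph{Projective manifolds whose tangent bundles are numerically effective},
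Math. Ann. 289 (1991), 169--187.

\bibitem{cf26}
Y.~Cheng and S.~Feyzbakhsh,
\emph{Stability conditions on threefolds},
arXiv:2607.04788.

\bibitem{hkr06}
Y.~Hashimoto, M.~Kaneda and D.~Rumynin,
\emph{On localization of $\bar{D}$-modules},
Contemp. Math. 413 (2006), 43--62.

\bibitem{jp20}
Z.~Jiang and G.~Pareschi,
\emph{Cohomological rank functions on abelian varieties},
Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 815--846.

\bibitem{kos18}
N.~Koseki,
\emph{Stability conditions on product threefolds of projective spaces and
Abelian varieties},
Bull. Lond. Math. Soc. 50 (2018), 229--244; arXiv:1703.07042.

\bibitem{kos20}
N.~Koseki,
\emph{Stability conditions on threefolds with nef tangent bundles},
Adv. Math. 372 (2020), 107316; arXiv:1811.03267.

\bibitem{li19}
C.~Li,
\emph{Stability conditions on Fano threefolds of Picard number 1},
J. Eur. Math. Soc. 21 (2019), 709--726.

\bibitem{li26}
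C.~Li,
\emph{A remark on stability conditions on smooth projective varieties},
arXiv:2601.22994.

\bibitem{llpz26}
C.~Li, Z.~Liu, A.~Perry and X.~Zhao,
\emph{Generalized Bogomolov-Gieseker inequalities via Frobenius},
arXiv:2610.18595.

\bibitem{mp}
A.~Maciocia and D.~Piyaratne,
\emph{Fourier-Mukai transforms and Bridgeland stability conditions on
abelian threefolds}, I: Algebr. Geom. 2 (2015), 270--297;
II: Internat. J. Math. 27 (2016), 1650007.

\bibitem{mac14}
E.~Macr\`i,
\emph{A generalized Bogomolov-Gieseker inequality for the three-dimensional
projective space},
Algebra Number Theory 8 (2014), 173--190.

\bibitem{pt19}
D.~Piyaratne and Y.~Toda,
\emph{Moduli of Bridgeland semistable objects on 3-folds and
Donaldson-Thomas invariants},
J. Reine Angew. Math. 747 (2019), 175--219; arXiv:1504.01177.

\bibitem{rek26}
N.~Rekuski,
\emph{An asymptotic $\Gamma$-BMT inequality},
arXiv:2610.31399.

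\bibitem{sam14}
A.~Samokhin,
\emph{The Frobenius morphism on flag varieties, I},
arXiv:1410.3742.

\bibitem{sch14}
B.~Schmidt,
\emph{A generalized Bogomolov-Gieseker inequality for the smooth quadric
threefold},
Bull. Lond. Math. Soc. 46 (2014), 915--923.

\bibitem{sch17}
B.~Schmidt,
\emph{Counterexample to the generalized Bogomolov-Gieseker inequality for
threefolds},
Int. Math. Res. Not. (2017), no.~8, 2562--2566.

\bibitem{sch73}
I.~J.~Schoenberg,
\emph{Cardinal spline interpolation},
SIAM, Philadelphia, 1973.

\bibitem{tho00}
J.~F.~Thomsen,
\emph{Frobenius direct images of line bundles on toric varieties},
J. Algebra 226 (2000), 865--874.

\end{thebibliography}

\end{document}
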